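\documentclass[letterpaper,11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\mH}{\mathsf{H}}
\newcommand{\mI}{\mathsf{I}}
\newcommand{\mJ}{\mathsf{J}}
\newcommand{\mY}{\mathsf{Y}}
\newcommand{\mZ}{\mathsf{Z}}
\DeclareMathOperator{\vertex}{vert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\sxc}{xc_{psd}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\begin{document}

\begin{center}\LARGE The Projected Faces Property and Extension Complexity
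\\[\baselineskip]
\large Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Margot (1994) showed that polytopes with the projected faces property can be composed at additive cost in the size of their extended formulations. Conforti and Pashkovich (2013) proved that the property is necessary for Margot's particular formulation to be always correct.

We prove that it is necessary for small formulations of any type. Fix a polytope and a projection without the projected faces property. Then $N$ copies of the polytope can be glued along a polytope of extension complexity at most $N$ so that every linear or semidefinite extended formulation of the result has size $2^{\Omega(N)}$. This is optimal up to the constant in the exponent. Thus the worst-case cost of composition is either additive or exponential, and the projected faces property decides which.
\end{abstract}

\section{Introduction}

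The dissertation of Margot~\cite{FM} gives a method for describing a polytope that is composed of smaller ones. Its special case known as the glued product has since been applied to graphs of bounded treewidth~\cite{KKT}, to formal languages~\cite{Ti} and to bond polytopes~\cite{KT}. In this paper we show that, once the hypothesis of the method fails, no other method can replace it.
\smallskip

The \emph{extension complexity} $\xc(T)$ of a polytope $T$ is the least number of inequalities in a linear system whose solution set has $T$ as an affine image. The \emph{semidefinite extension complexity} $\sxc(T)\le\xc(T)$ is the least $\rho$ such that $T$ is an affine image of an affine section of the cone of positive semidefinite (psd) $\rho\times\rho$ matrices. Neither quantity increases when we pass to a face or to an affine image.

Let $P\subseteq\R^n\times\R^{n'}$ be a nonempty polytope and let $p$ be the projection to $\R^n$. The pair $(P,p)$ has the \emph{PF-property} (projected faces property) if $p(F)$ is a face of $p(P)$ for each face $F$ of $P$. The following is the main result of Conforti and Pashkovich~\cite{CP}; its ``only if'' part is due to Margot.

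\begin{thm}[\cite{FM,CP}]\label{thm:old}
The pair $(P,p)$ has the PF-property if and only if
\[
\conv\{v\in\vertex(P):p(v)\in S\}=P\cap p^{-1}(\conv(S))\qquad\text{for all }S\subseteq\vertex(p(P)).
\]
\end{thm}

Without the PF-property, then, one particular linear system may fail to describe a composed polytope. This does not exclude that the system can be repaired by a few more variables and inequalities. To our knowledge no converse of that strength was known.

We let $p$ act componentwise on $P^N$. A \emph{rule of length $N$} for $(P,p)$ is a nonempty polytope $R$ with $\vertex(R)\subseteq p(\vertex(P))^N$. It defines the \emph{composition}
\[
P[R]:=\conv\{v\in\vertex(P)^N:\ p(v)\in\vertex(R)\}.
\]
In the notation of~\cite{CP}, this is Margot's composition of $P_1=P^N$ and $P_2=R$ under the function with $f(\alpha,\beta)=\alpha$ for $\alpha=\beta$ and $f(\alpha,\beta)=\infty$ otherwise. We prove the following dichotomy.

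\begin{thm}\label{thm:main}
Let $(P,p)$ be as above.
\begin{enumerate}[a)]
\item If $(P,p)$ has the PF-property, then every rule $R$ of length $N$ satisfies
\[\xc(P[R])\le N\xc(P)+\xc(R).\]
\item Otherwise there are constants $c>0$ and $s_0$, depending only on $(P,p)$, such that for all integers $N\ge s\ge s_0$ some rule $R$ of length $N$ satisfies
\[\xc(R)\le s\qquad\text{and}\qquad \xc(P[R])\ge\sxc(P[R])\ge 2^{cs}.\]
\end{enumerate}
\end{thm}

Part a) is Margot's, and part b) is our main result. It makes no assumption on the way in which the PF-property fails. It is also tight in the whole range, because $\xc(P[R])\le N\,2^{O(s)}$ whenever $\xc(R)\le s$ (Observation~\ref{obs:tight}).

Section~\ref{sec:examples} contains examples. In Section~\ref{sec:char} we derive Theorem~\ref{thm:main} from the existence of certain linear relaxations of hard problems. We build these in Section~\ref{sec:relax} from known high-dimensional expanders, and prove their hardness in Section~\ref{sec:hard}.

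\section{Combinatorial Polytopes without the PF-Property}\label{sec:examples}

\subsection{Correlation Polytope}
Let $P=\conv\{(a,b,ab):a,b\in\{0,1\}\}$, projected to the first two coordinates. For a graph $G$ with $N$ edges and no isolated nodes, the points $(x_u,x_v)_{uv\in E(G)}$ with $x\in[0,1]^{V(G)}$ form a rule $R_G$, which is a cube. The composition $P[R_G]$ is the correlation polytope of $G$. For complete graphs its extension complexity is $2^{\Omega(\sqrt N)}$~\cite{FMPTW}. So for this particular pair a weak form of part b) was known.

\subsection{Stable Set Polytope}
Let $P$ be the stable set polytope of a path $u,w,v$, projected to $(x_u,x_v)$. The face $x_u+x_w=x_v+x_w=1$ is mapped to a diagonal of the square, so the PF-property fails again. Yet $P[R_G]$ is the stable set polytope of the bipartite graph obtained by subdividing every edge of $G$, and has $O(N)$ facets. Thus the obvious rules do not prove part b), even when $p(P)$ is a square.

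\subsection{Neighborly Polytopes}\label{sec:neighborly}
Similarly to an example in~\cite{CP}, let $P$ be a simplex whose vertices project bijectively to those of a $k$-neighborly polytope that is not a simplex. The PF-property fails, but every face with at most $k$ vertices projects to a face. A proof of part b) must therefore exploit a defect that appears only in convex combinations of many points. This is the main difficulty.

\section{A Characterization by Extension Complexity}\label{sec:char}

For a finite set $\Sigma$, let $\Delta(\Sigma)$ be the simplex of probability distributions on $\Sigma$. For $z\in\Delta(\Sigma)$, let $\tail_r(z)$ be the sum of all but the $r$ largest entries of $z$. We call a sequence of positive integers \emph{dense} if it tends to infinity and the ratios of consecutive terms are bounded. The next theorem is proved in Sections~\ref{sec:relax} and~\ref{sec:hard}.

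\begin{thm}\label{thm:relax}
For every $r\ge1$ there are constants $q$ and $\eps>0$ and a sequence of polytopes $K$ with the following properties. Each $K$ is the intersection of a product $\prod_{v\in V}\Delta(\Sigma_v)$, where $|\Sigma_v|\le q$, with an affine subspace. The numbers $|V|$ form a dense sequence. Moreover,
\begin{enumerate}[(i)]
\item every non-integral vertex $z=(z_v)_{v\in V}$ of $K$ satisfies $\sum_{v}\tail_r(z_v)\ge\eps$;
\item the convex hull $K_I$ of the integral points of $K$ satisfies $\sxc(K_I)\ge2^{|V|}$.
\end{enumerate}
\end{thm}

We first dispose of vertices that do not project to vertices.

\begin{lem}\label{lem:normal}
If $p(\vertex(P))\ne\vertex(p(P))$, then there is a rule $G$ such that $(P[G],p)$ does not have the PF-property.
\end{lem}
\begin{proof}
Let $v$ be a vertex of $P$ such that $a:=p(v)$ is not a vertex of $p(P)$. Write $a=\sum_{j=1}^k\alpha_jb_j$ as a convex combination of distinct vertices of $p(P)$. The $(k+1)!$ orderings of $(a,b_1,\dots,b_k)$ have equal Euclidean norm, so they are the vertices of a rule $G$ of length $k+1$.

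The face of $P[G]$ on which the first component equals $v$ projects onto the convex hull $G'$ of the orderings that start with $a$. Their average is $g:=(a,\bar b,\dots,\bar b)$, where $\bar b=\frac1k\sum_jb_j$. Consider the square matrix with first row $(0,\alpha_1,\dots,\alpha_k)$ and $k$ further rows equal to $\frac1k(1,1-\alpha_1,\dots,1-\alpha_k)$. It is doubly stochastic and maps $(a,b_1,\dots,b_k)$ to $g$. By Birkhoff's theorem, $g$ is a convex combination of orderings that do not start with $a$. These lie outside $G'$, so $G'$ is not a face of $G=p(P[G])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part a)~\cite{FM}: Faces of $P^N$ are products of faces of $P$, so $(P^N,p)$ has the PF-property. In particular $\vertex(R)\subseteq\vertex(p(P^N))$. Theorem~\ref{thm:old} gives $P[R]=P^N\cap p^{-1}(R)$, and the bound follows.
\medskip

Part b): For a suitable $r$ and each $K$ from Theorem~\ref{thm:relax}, we construct a rule $R$ whose length and extension complexity are $O(|V|)$ and for which $\sxc(P[R])\ge2^{|V|}$. This suffices. Indeed, by density, for each large $s$ one of these rules has length and extension complexity at most $s$, while $|V|\ge cs$. Its product with a single point is then a rule of length $N$ as required.

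We may assume that $A:=p(\vertex(P))$ is the vertex set of $Q:=p(P)$. If it is not, we replace $P$ by the polytope $P[G]$ from Lemma~\ref{lem:normal}, whose vertices project onto those of $G$. A rule $R$ for $P[G]$ is also a rule for $P$, longer by a constant factor, and $(P[G])[R]=P[R]$.

Let $F$ be a face of $P$ such that $p(F)$ is not a face of $Q$. Put $B:=p(\vertex(F))$ and $m:=|B|\ge2$. The smallest face of $Q$ that contains the average of $B$ contains $B$. It differs from $\conv(B)$, so it has a vertex outside $B$. The average lies in the relative interior of this face, so there is $\nu\in\Delta(A)$ with
\begin{equation}\label{eq:exchange}
\sum_{a\in A}\nu(a)\,a=\frac1m\sum_{b\in B}b\qquad\text{and}\qquad\theta:=\nu(A\setminus B)>0 .
\end{equation}

Apply Theorem~\ref{thm:relax} with $r:=m-1$ and put $J:=\lceil q/(\theta\eps)\rceil$. The positions of our rule are the triples $(v,\phi,j)$ with $v\in V$, $\phi:\Sigma_v\to B$ and $1\le j\le J$. Their number $L$ is at most $Jm^q|V|$. Define a linear map $\pi:K\to Q^L$ and two polytopes by
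\[
\pi(z)_{(v,\phi,j)}:=\sum_{a\in\Sigma_v}z_v(a)\phi(a),\qquad R_0:=\conv(A^L\setminus B^L),\qquad R:=\conv(R_0\cup\pi(K)).
\]

The polytope
\[
\Omega:=\Big\{w\in\Delta(A)^L:\ \sum_{i}w_i(A\setminus B)\ge1\Big\}
\]
is integral, because at the two ends of an edge of $\Delta(A)^L$ the sum takes integer values that differ by at most one. Hence $R_0$ is the image of $\Omega$ under the map that replaces each $w_i$ by its barycenter $\sum_aw_i(a)a$. By Balas' theorem on unions of polytopes~\cite{Ba},
\[
\xc(R)\le\xc(R_0)+\xc(K)+2\le |A|L+q|V|+3=O(|V|).
\]

We claim that $\pi(z)\in R_0$ for every non-integral vertex $z$ of $K$. Let $w_{(v,\phi,j)}\in\Delta(A)$ be the image of the distribution $z_v$ under $\phi$. The barycenters of these distributions form $\pi(z)$. Let $t_v$ be the $m$-th largest entry of $z_v$, or $0$ if there is none. By (i), $\sum_vt_v\ge\eps/q$. For each $v$ with $t_v>0$, choose a map $\phi$ that sends the $m$ heaviest symbols onto $B$. For this $\phi$ and every $j$, remove mass $t_v$ from each point of $B$ in $w_{(v,\phi,j)}$ and add $mt_v\nu$. By~\eqref{eq:exchange} no barycenter changes. The total mass outside $B$ is now $Jm\theta\sum_vt_v\ge1$, so we have a point of $\Omega$. This proves the claim.

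Let $Y\subseteq B^L$ be the image under $\pi$ of the integral points of $K$. By the claim, $R$ is the convex hull of $(A^L\setminus B^L)\cup Y$. All these points are vertices of $Q^L$. Thus $R$ is a rule and $\vertex(R)\cap B^L=Y$. Consequently the face $P[R]\cap F^L$ of $P[R]$ projects onto $\conv(Y)=\pi(K_I)$.

Finally, if $\phi$ sends one symbol $a$ to $b$ and all other symbols to $b'\ne b$, then $\pi(z)_{(v,\phi,j)}=b'+z_v(a)(b-b')$. So $\pi$ has an affine inverse on $\pi(K)$, and (ii) gives $\sxc(P[R])\ge\sxc(K_I)\ge2^{|V|}$.
\end{proof}

\section{Linear Relaxations based on High-Dimensional Expanders}\label{sec:relax}

Our polytope $K$ is the local consistency relaxation, as used in LP decoding~\cite{FWK}, of a Tanner code on a simplicial complex; for earlier codes of this kind see~\cite{DLZ}. Fractional points of such relaxations come from covers of the underlying graph~\cite{VK}. To obtain (i) we use complexes that have no nontrivial covers with few sheets, even approximately.

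\subsection{The Complexes}

A \emph{$d$-partite complex} has a finite set $V$ of \emph{nodes}, colored with $d$ colors, and a family of \emph{chambers} covering $V$. Each chamber consists of one node of each color. In this section a \emph{face} is a subset of a chamber, and faces of size two and three are \emph{edges} and \emph{triangles}.

Given a face $\sigma$, choose a chamber containing $\sigma$ uniformly, and list its remaining nodes $w_1,w_2,\dots$ in uniformly random order. We write $\Pr_\sigma$ and $\E_\sigma$ for this experiment, and $\mu_\sigma$ for the law of $w_1$. For $\sigma=\emptyset$ we omit the subscript; this defines random nodes, edges and triangles. The complex is a \emph{$\lambda$-expander} (a one-sided local spectral expander) if
\begin{equation}\label{eq:spectral}
\Cov_\sigma(f(w_1),f(w_2))\le\lambda\Var_\sigma(f(w_1))
\end{equation}
for all $f:V\to\R$ and all faces $\sigma$ with $|\sigma|\le d-2$.

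A \emph{cochain} over the symmetric group $\Sym(k)$ assigns a permutation $\psi_{uv}=\psi_{vu}^{-1}$ to each ordered edge. Its \emph{defect} is the probability that $\psi_{uv}\psi_{vw}\ne\psi_{uw}$ on a random triangle. It is a \emph{cocycle} if the defect is zero, and a \emph{coboundary} if $\psi_{uv}=g_ug_v^{-1}$ for some $g:V\to\Sym(k)$. The \emph{distance} of two cochains is the probability that they differ on a random edge.

\begin{thm}[\cite{KO,KOW,OS,DD}]\label{thm:hdx}
There is an absolute constant $\xi>0$ such that for every $r$, every sufficiently large $d$ and every $\lambda>0$ there are a constant $D$ and a sequence of $d$-partite $\lambda$-expanders with the following properties. The numbers of nodes form a dense sequence, and each node lies in at most $D$ chambers. For $k\le r$, every cochain over $\Sym(k)$ of defect at most $\xi$ is within distance $1/10$ of a coboundary.
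\end{thm}

This statement combines the cited results as follows. Take the Kaufman--Oppenheim coset complexes of $\mathrm{SL}_d(\F_\ell[t]/(t^i))$, $i>3d$, in the version of Kaufman, Oppenheim and Weinberger. Here $\ell$ is a fixed prime, large in terms of $r,d,\lambda$. The number of chambers is the order of the group, and the links of the nodes do not depend on $i$. This gives density and the bound $D$. The complexes are $\lambda$-expanders~\cite{KO,KOW}, and all their cocycles over $\Sym(k)$, $k\le r$, are coboundaries~\cite{KOW}.

O'Donnell and Singer~\cite[Theorem~1.2, with their parameter $r$ equal to $1$]{OS} show that in the link of a node every cochain of defect $x$ is within distance $x/\beta$ of a coboundary, where $\beta>0$ is absolute. We may assume that $\lambda$ is small in terms of $\beta$. Then, by the local-to-global theorem of Dikstein and Dinur (\cite[Theorem~1.2]{DD}; see also~\cite[Section~2.7]{DD2}), every cochain of defect $x$ on the whole complex is within distance $Cx/\beta$ of a cocycle, where $C$ is absolute. So $\xi=\beta/(10C)$ works. It is essential for us that $\xi$ does not depend on $d$.

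We also need a standard mixing estimate.

\begin{lem}\label{lem:hit}
In a $d$-partite $\lambda$-expander, let $\sigma$ be a node or an edge and let $U\subseteq V$. Then
\[{\Pr}_\sigma[\,w_i\in U\text{ for all }i\,]\le\mu_\sigma(U)^{d-2}+d^3\lambda.\]
\end{lem}
\begin{proof}
Consider a random chamber containing a given face that misses $k\ge2$ colors. Let $u,u'$ be its nodes of two fixed missing colors, and let $f(u)$ and $g(u')$ have mean $0$ and variance $1$. Apply~\eqref{eq:spectral} to the function that equals $f$ and $g$ on these two colors and vanishes elsewhere. We get $\frac{2}{k(k-1)}\E[f(u)g(u')]\le\frac{2\lambda}{k}$. So functions of $u$ and of $u'$ have correlation at most $d\lambda$, and hence $\Var(\E[g(u')\mid u])\le(d\lambda)^2\Var(g(u'))$ for every $g$.

Now let $u_1,\dots,u_{d-|\sigma|}$ be the remaining nodes of a random chamber containing $\sigma$, ordered by color. Let $g_i$ be the indicator of $u_i\in U$, with mean $\alpha_i$. For $j<i$, the preceding bound, applied to the face $\sigma\cup\{u_1,\dots,u_{j-1}\}$, shows that
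$\E[g_i\mid u_1,\dots,u_j]-\E[g_i\mid u_1,\dots,u_{j-1}]$
has $L^2$-norm at most $d\lambda$. Summing over $j$ gives $\E\big|\E[g_i\mid u_1,\dots,u_{i-1}]-\alpha_i\big|\le d^2\lambda$. Therefore
\[\E[g_1\cdots g_i]\le\alpha_i\,\E[g_1\cdots g_{i-1}]+d^2\lambda,\]
and the probability in question is at most $\prod_i\alpha_i+d^3\lambda$. The average of the $\alpha_i$ is $\mu_\sigma(U)$, so the inequality of arithmetic and geometric means completes the proof.
\end{proof}

Given $r$, put $\delta:=\min\{\xi/4,1/100\}$ and $\eta:=\delta/r^2$. Choose $d$ so large that Theorem~\ref{thm:hdx} applies and
\[
\frac1{d-2}\le\delta,\qquad(1-\eta)^{d-2}\le\frac\gamma2,\qquad\text{where }\gamma:=\frac1{100d^2}.
\]
Put $\lambda:=\gamma/(2d^3)\le\delta$. We fix a complex from the resulting sequence and let $M$ be its number of chambers.

Since $\Var_\sigma(\sum_if(w_i))\ge0$, for $|\sigma|\le1$ the covariance in~\eqref{eq:spectral} is at least $-\Var_\sigma(f(w_1))/(d-2)$. So the symmetric form $\Cov_\sigma(f(w_1),g(w_2))$ has norm at most $\delta$ on $L^2(\mu_\sigma)$, and
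\begin{equation}\label{eq:mix}
\E_\sigma[f(w_1)g(w_2)]\le\E_\sigma f\;\E_\sigma g+\delta\sqrt{\E_\sigma f^2\;\E_\sigma g^2}\qquad(|\sigma|\le1).
\end{equation}
Taking $\sigma=\emptyset$ and letting $f=g$ be the indicator of a nonempty set $U\subseteq V$, we obtain
\begin{equation}\label{eq:closed}
\mu_v(U)\ge1-\delta\ \text{ for all }v\in U\qquad\Longrightarrow\qquad\mu(U)\ge1-2\delta .
\end{equation}

\subsection{The Code and its Relaxation}

Put $\kappa:=2^{96Dd^2}$ and let $\F$ be the field of order $2^{\kappa d^2}$. In this section we use only $|\F|\ge D$. For a vector $y\in\F^M$ indexed by the chambers, let $y|_\sigma$ be its restriction to the chambers that contain $\sigma$, and let $D_\sigma$ be their number. If $\sigma\subseteq\sigma'$, then $y|_\sigma$ can be restricted further to $y|_{\sigma'}$.

For every node and every edge $\sigma$, impose on $y|_\sigma$ a system of $\lfloor\gamma D_\sigma\rfloor$ homogeneous equations given by a Vandermonde matrix. Each nonzero solution of this system has more than $\gamma D_\sigma$ nonzero entries. Let $\mathcal C\subseteq\F^M$ be the space of all \emph{codewords}, the vectors satisfying all these systems. There are at most $\gamma\big(d+\binom d2\big)M\le M/100$ equations, so
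\begin{equation}\label{eq:rate}
\dim\mathcal C\ge0.99M .
\end{equation}
For a nonempty face $\sigma$ put $\Sigma_\sigma:=\{y|_\sigma:y\in\mathcal C\}$. This set has at most $q:=|\F|^D$ elements. We define
\[
K:=\Big\{z\in\prod_{v\in V}\Delta(\Sigma_v):\ z_u\text{ and }z_v\text{ induce the same distribution on }\Sigma_{uv}\text{ for every edge }uv\Big\}.
\]
An integral point of $K$ is a choice of symbols $a_v\in\Sigma_v$ with $a_u|_{uv}=a_v|_{uv}$ for all edges. Any two nodes of a chamber form an edge, so these symbols are the restrictions of a single vector $y$. Each equation involves only chambers through a common node, so $y\in\mathcal C$. Thus the integral points of $K$ correspond to the codewords.

\begin{lem}\label{lem:sep}
Let $\sigma$ be a node or an edge, and let $T\subseteq\Sigma_\sigma$ have at most $\max\{r,2\}$ elements. With probability at least $1-\delta$ over $w\sim\mu_\sigma$, restriction to $\sigma\cup\{w\}$ is injective on $T$.
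\end{lem}
\begin{proof}
For distinct $a,a'\in T$, let $U$ be the set of nodes $w$ for which their restrictions to $\sigma\cup\{w\}$ differ. The symbols $a$ and $a'$ differ on more than $\gamma D_\sigma$ chambers, and all nodes of such a chamber outside $\sigma$ lie in $U$. Lemma~\ref{lem:hit} gives $\gamma<\mu_\sigma(U)^{d-2}+\gamma/2$, so $\mu_\sigma(U)\ge1-\eta$. Now take a union bound over the at most $r^2$ pairs.
\end{proof}

\subsection{Fractional Vertices}

The proof of the next lemma combines two known ideas. Short lists are treated as an approximate cover, as in the work of Gotlib and Kaufman~\cite{GK}. The remaining errors are removed by local minimality, as in~\cite{KKL,DELLM}.

\begin{lem}\label{lem:section}
Let $L_v\subseteq\Sigma_v$, $v\in V$, be sets with $1\le|L_v|\le r$ and $L_u|_{uv}=L_v|_{uv}$ for every edge $uv$. Then some codeword $y$ satisfies $y|_v\in L_v$ for all $v$.
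\end{lem}
\begin{proof}
Given a choice of symbols $a_v\in L_v$, call an edge $uv$ \emph{bad} if $a_u|_{uv}\ne a_v|_{uv}$. Let $b$ be the minimum, over all choices, of the probability that a random edge is bad. We have to prove $b=0$.

We first show that $b\le0.13$. For a nonempty face $\sigma$, the set $L_\sigma:=L_v|_\sigma$ does not depend on $v\in\sigma$. Put $k:=\max_v|L_v|$ and call $\sigma$ \emph{full} if $|L_\sigma|=k$. Nonempty subfaces of a full face are full, and the restriction maps between their lists are bijections. By Lemma~\ref{lem:sep}, a full node or edge stays full with probability at least $1-\delta$ when a random node is added. Hence, by~\eqref{eq:closed}, a random node, edge and triangle are full with probability at least $1-2\delta$, $1-3\delta$ and $1-4\delta$, respectively.

Identify the list of each full node with $\{1,\dots,k\}$. For a full edge let $\psi_{uv}$ be the bijection $L_v\to L_{uv}\to L_u$, and for the other edges let it be the identity. Then $\psi_{uv}\psi_{vw}=\psi_{uw}$ on full triangles, so the defect is at most $4\delta\le\xi$. Let $(g_ug_v^{-1})$ be a coboundary within distance $1/10$. Choose $a_v:=g_v(1)$ at full nodes, and choose arbitrarily elsewhere. A full edge with $\psi_{uv}=g_ug_v^{-1}$ is not bad. Thus $b\le1/10+3\delta\le0.13$.

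Now fix a choice that attains $b$, and let $(v,u,w)$ be a random ordered triangle. Conditioned on $v$, let $b(v)$ be the probability that $vu$ is bad and let $b'(v)$ be the probability that $uw$ is bad. Note that $\E[b(v)^2]\le\E[b(v)]=b$.

Suppose that $uv$ is bad. By Lemma~\ref{lem:sep}, $a_u|_{uvw}\ne a_v|_{uvw}$ with probability at least $1-\delta$, and then $uw$ or $vw$ is bad as well. By symmetry and by~\eqref{eq:mix} for $\sigma=\{v\}$,
\begin{equation}\label{eq:one}
(1-\delta)b\le2\Pr[vu\text{ and }vw\text{ are bad}]\le2\,\E[b(v)^2]+2\delta b .
\end{equation}

Next fix $v$. For each neighbor $u$, choose $\hat a(u)\in L_v$ with $\hat a(u)|_{uv}=a_u|_{uv}$. Replacing $a_v$ by another element of $L_v$ cannot decrease $b(v)$. Hence $\hat a(u)$ takes each value with probability at most $1-b(v)$. Summing~\eqref{eq:mix} over the indicators of these values gives
\[{\Pr}_v[\hat a(u)=\hat a(w)]\le1-b(v)+\delta.\]
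On the other hand, $\hat a(u)=\hat a(w)$ whenever $uw$ is not bad and restriction to $uvw$ is injective on $L_v$. By two applications of Lemma~\ref{lem:sep}, this event has probability at least $1-b'(v)-2\delta$. Therefore
\begin{equation}\label{eq:two}
b(v)\le b'(v)+3\delta .
\end{equation}

Finally, $\E[b(v)b'(v)]=\E[b(v)\mathbf 1_{uw\text{ bad}}]$. Condition on $u$ and use~\eqref{eq:mix} for $\sigma=\{u\}$, then the Cauchy--Schwarz inequality, then~\eqref{eq:mix} for $\sigma=\emptyset$. This yields
\begin{equation}\label{eq:three}
\E[b(v)b'(v)]\le\E[b(v)b(u)]+\delta\sqrt{\E[b(v)^2]\,b}\le b^2+2\delta b .
\end{equation}
By~\eqref{eq:two} and~\eqref{eq:three}, $\E[b(v)^2]\le b^2+5\delta b$. Now~\eqref{eq:one} gives $b\le(2b+13\delta)b\le0.39\,b$, so $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relax}(i)]
Put $\eps:=8^{-2^r}/4$. Let $z$ be a vertex of $K$, put $\eps_v:=\tail_r(z_v)$, and suppose that $\sum_v\eps_v<\eps$. We show that $z$ is integral. Let $T_v$ consist of the $r$ heaviest symbols of $z_v$, or of all symbols if there are fewer.

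Draw an arc $v\to u$ if $uv$ is an edge and restriction to $uv$ is injective on $T_v$. By Lemma~\ref{lem:sep} and~\eqref{eq:closed}, the set of nodes reachable from any given node has measure more than $1/2$. So any two such sets meet. Choose a node $o$ whose reachable set is minimal. Every node in this set reaches $o$, and hence every node reaches $o$.

Let $v\to u$ and $S\subseteq T_v$, and put $S':=\{a\in T_u:a|_{uv}\in S|_{uv}\}$. Consider the mass of $S|_{uv}$ under the common distribution on $\Sigma_{uv}$. By injectivity it lies between $z_v(S)$ and $z_v(S)+\eps_v$. It also lies between $z_u(S')$ and $z_u(S')+\eps_u$. Thus
\[-\eps_u\le z_u(S')-z_v(S)\le\eps_v.\]
Summing along a simple path to $o$, we find $S^*\subseteq T_o$ with $|z_o(S^*)-z_v(S)|<\eps$. Hence, for every $v$ and every $S\subseteq\Sigma_v$, the number $z_v(S)$ is within $2\eps$ of a number $z_o(S^*)$ with $S^*\subseteq T_o$.

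At most $2^r-1$ of the numbers $z_o(S^*)$ are nonzero. The intervals $[\tau/2,4\tau)$ for $\tau=8^{-1},8^{-2},\dots,8^{-2^r}$ are disjoint, so one of them contains none of these numbers. Fix this $\tau$. Since $2\eps\le\tau/2$, no set of symbols at any node has mass in $[\tau,2\tau]$.

Put $L_v:=\{a:z_v(a)>2\tau\}$. Every other symbol has mass less than $\tau$. When we add these symbols one at a time, the total cannot jump over $[\tau,2\tau]$, so $z_v(\Sigma_v\setminus L_v)<\tau$. In particular $L_v\ne\emptyset$. Also $L_v\subseteq T_v$, because $\eps_v<\tau$. If $a\in L_v$ and $uv$ is an edge, then the symbols at $u$ that restrict to $a|_{uv}$ have total mass more than $2\tau$, so one of them lies in $L_u$. By symmetry, $L_u|_{uv}=L_v|_{uv}$.

Lemma~\ref{lem:section} now provides an integral point $z'\in K$ whose support is contained in that of $z$. Then $z\pm t(z'-z)\in K$ for small $t>0$. Since $z$ is a vertex, $z=z'$.
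\end{proof}

\section{Semidefinite Extensions of the Integer Hull}\label{sec:hard}

It remains to prove Theorem~\ref{thm:relax}(ii). We compose a Tseitin system with a gadget of constant size, as G\"o\"os, Jain and Watson~\cite{GJW} did for their bound $2^{\Omega(n/\log n)}$ on linear extensions of stable set polytopes. The passage from sum-of-squares degree to psd rank through pattern matrices is due to Lee, Raghavendra and Steurer~\cite{LRS}. Exponential semidefinite lower bounds have recently been obtained for the matching polytope~\cite{OAI} and for constraint satisfaction problems~\cite{KL}. We claim no priority for the next two lemmas, and prove them in the form that we need.

We write $\|\cdot\|$ for the Frobenius norm. Put $[\kappa]:=\{1,\dots,\kappa\}$ and $t:=\kappa^{1/4}$. In the two lemmas all expectations are uniform.

\begin{lem}\label{lem:step}
Let $\mB(x)$, $x\in\{\pm1\}^\kappa$, be psd matrices of the same order. There are psd matrices $\mG_j$, $j\in[\kappa]$, of twice that order such that $\E_j\|\mG_j\|^2\le2\,\E_x\|\mB(x)\|^2$ and
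\[
\E[\mB(x)\mid x_j=\zeta]=\mJ(\zeta)^{\top}\mG_j\,\mJ(\zeta)\quad\text{for }\zeta=\pm1,\qquad\text{where }\mJ(\zeta):=\begin{pmatrix}\mI\\ \zeta t^{-1}\mI\end{pmatrix}.
\]
\end{lem}
\begin{proof}
Put $\hat\mB_0:=\E[\mB(x)]$ and $\hat\mB_j:=\E[x_j\mB(x)]$. The conditional expectation above is $\hat\mB_0+\zeta\hat\mB_j$. Fix $j$ and write its psd square root as $\mY+\zeta\mZ$ with $\mY,\mZ$ symmetric. Then $\mY^2+\mZ^2=\hat\mB_0$ and $\mY\mZ+\mZ\mY=\hat\mB_j$. The matrix $\mG_j:=(\mY\ \ t\mZ)^\top(\mY\ \ t\mZ)$ satisfies the required identity.

We bound $\mZ$ as in the proof of the Powers--St\o rmer inequality. Let $u$ be a unit eigenvector of $\mZ$ with eigenvalue $\alpha$. Since $\mY\pm\mZ$ is psd, $u^\top\mY u\ge|\alpha|$, and so $|u^\top\hat\mB_ju|\ge2\alpha^2$. Squaring and summing over an orthonormal eigenbasis gives $\|\mZ^2\|\le\|\hat\mB_j\|/2$. Moreover $0\preceq\mY^2\preceq\hat\mB_0$. Therefore
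\[
\|\mG_j\|^2=\|\mY^2+t^2\mZ^2\|^2\le2\|\hat\mB_0\|^2+\tfrac\kappa2\|\hat\mB_j\|^2 .
\]
Average over $j$ and use Bessel's inequality $\sum_{j=0}^\kappa\|\hat\mB_j\|^2\le\E\|\mB(x)\|^2$.
\end{proof}

Let $E$ be a finite set. For $x\in(\{\pm1\}^\kappa)^E$ and $j\in[\kappa]^E$, put $x[j]:=(x_{e,j_e})_{e\in E}$. For $\zeta\in\{\pm1\}^E$ and $S\subseteq E$, put $\zeta^S:=\prod_{e\in S}\zeta_e$.

\begin{lem}\label{lem:lift}
Let $f:\{\pm1\}^E\to\R_{\ge0}$ and $h>0$. Let $\Lambda$ be a linear functional on the functions on $\{\pm1\}^E$ such that $\Lambda(f)=-1$, $|\Lambda(\zeta^S)|\le1$ for all $S$, and $\Lambda(g^2)\ge0$ whenever $\deg g<h/2$. If $\mA_j$ and $\mB_x$ are psd matrices of order $\rho$ with $f(x[j])=\tr(\mA_j\mB_x)$ for all $x$ and $j$, then
\[\rho\ge\frac{\kappa^{h/8}}{8^{|E|}\max f}.\]
\end{lem}
\begin{proof}
We begin with a rescaling in the spirit of~\cite{BDP}. After passing to a subspace, we may assume that the ranges of the $\mB_x$ span $\R^\rho$. Let $\bar\mB$ maximize the determinant on the convex hull of the $\mB_x$. Replace $\mB_x$ by $\bar\mB^{-1/2}\mB_x\bar\mB^{-1/2}$ and $\mA_j$ by $\bar\mB^{1/2}\mA_j\bar\mB^{1/2}$, so that $\bar\mB=\mI$. First-order optimality gives $\tr\mB_x\le\rho$. Also $\tr\mA_j=\tr(\mA_j\bar\mB)\le\max f$. Hence $\|\mB_x\|\le\rho$ and $\|\mA_j\|\le\max f$.

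Apply Lemma~\ref{lem:step} to one block $x_e$, separately for each value of the other blocks. For each $j_e$, the result is a psd matrix that depends on the other blocks. Apply the lemma to this matrix and the next block, and so on. Each step at most doubles the mean squared norm, and the identities from earlier steps are preserved by linearity. We end with psd matrices $\mG_j$, $j\in[\kappa]^E$, made of $\rho\times\rho$ blocks $\mG_j^{S,T}$ for $S,T\subseteq E$, such that $\E_j\|\mG_j\|^2\le2^{|E|}\rho^2$ and
\[
\E[\mB_x\mid x[j]=\zeta]=\sum_{S,T}t^{-|S|-|T|}\zeta^S\zeta^T\,\mG_j^{S,T}.
\]
Fix $j$ with $\|\mG_j\|\le2^{|E|}\rho$, and put $\mH_{S,T}:=\tr(\mA_j\mG_j^{S,T})$. The matrix $\mH$ is psd, its entries are at most $2^{|E|}\rho\max f$ in absolute value, and
\[
f(\zeta)=\sum_{S,T}t^{-|S|-|T|}\,\mH_{S,T}\,\zeta^S\zeta^T .
\]
The terms with $|S|,|T|<h/2$ add up to a sum of squares of polynomials of degree less than $h/2$, on which $\Lambda$ is nonnegative. There are at most $4^{|E|}$ other terms, and each has $t^{-|S|-|T|}\le\kappa^{-h/8}$. Thus $-1=\Lambda(f)\ge-8^{|E|}\kappa^{-h/8}\rho\max f$.
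\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relax}(ii)]
By~\eqref{eq:rate} there is a set $\mathcal I$ of at least $0.99M$ chambers on which the entries of a codeword can be prescribed arbitrarily. Let $\Gamma$ be the graph on $V$ formed by the edges that lie in a chamber of $\mathcal I$. A random edge belongs to $\Gamma$ with probability at least $0.99$.

Let $U\subseteq V$ with $1/4\le\mu(U)\le3/4$. By~\eqref{eq:mix}, a random edge has exactly one end in $U$ with probability at least $2(3/16-\delta)>1/3+0.01$. Each edge has probability at most $D/M$. So at least $h:=M/(3D)$ edges of $\Gamma$ leave $U$. In particular no union of components of $\Gamma$ has measure in $[1/4,3/4]$, and hence some component $(W,E)$ has $\mu(W)>3/4$.

We use the functional of Grigoriev and Schoenebeck~\cite{Gr,Sc} on this component. Call $U\subseteq W$ \emph{small} if $\mu(U)<1/4$, and let $\partial U\subseteq E$ be the set of edges leaving $U$. By connectivity, distinct small sets have distinct cuts. Fix $o\in W$, and let $\chi(U):=-1$ if $o\in U$ and $\chi(U):=1$ otherwise. Put $\Lambda(\zeta^{\partial U}):=\chi(U)$ for small $U$, and let $\Lambda$ vanish on all other monomials.

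Let $S,T,T'\subseteq E$ have size less than $h/2$, and suppose that $S\triangle T=\partial U$ and $T\triangle T'=\partial U'$ with $U,U'$ small. Then $U\triangle U'$ has measure less than $1/2$, and its cut $S\triangle T'$ has fewer than $h$ edges. So $U\triangle U'$ is small and $\Lambda(\zeta^S\zeta^{T'})=\Lambda(\zeta^S\zeta^T)\Lambda(\zeta^T\zeta^{T'})$. It follows that the matrix $(\Lambda(\zeta^S\zeta^T))_{|S|,|T|<h/2}$ is block diagonal, with blocks of the form $uu^\top$. Thus $\Lambda(g^2)\ge0$ for $\deg g<h/2$.

Define
\[
f(\zeta):=-1+\sum_{v\in W}\frac{1-\chi(\{v\})\,\zeta^{\partial\{v\}}}{2}.
\]
The product of the signs $\chi(\{v\})\zeta^{\partial\{v\}}$ is $-1$, so $0\le f\le|V|$. A single node has measure at most $1/d$ and is therefore small. Hence $\Lambda(f)=-1$.

Identify $\F$, as a set, with $(\{\pm1\}^\kappa)^{d\times d}$. For each $e\in E$ fix a chamber of $\mathcal I$ that contains $e$. If the ends of $e$ have colors $i<i'$, let $x_e(y)$ be the $(i,i')$ component of the entry of $y$ at that chamber. By the choice of $\mathcal I$, the map $y\mapsto x(y)$ sends $\mathcal C$ onto $(\{\pm1\}^\kappa)^E$. Moreover $y|_v$ determines $x_e(y)$ for all $e\in\partial\{v\}$. So, for each $j$, the number $f(x(y)[j])$ is a sum of functions of the single symbols $y|_v$. In other words, it is the value at the integral point $y$ of an affine function that is nonnegative on $K_I$.

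By the factorization theorem~\cite{FMPTW,GPT}, any matrix of values of nonnegative affine functions on $K_I$ at points of $K_I$ has a psd factorization of order $\sxc(K_I)+1$. We apply Lemma~\ref{lem:lift} with $|E|\le d^2M$ and $\kappa^{h/8}=2^{4d^2M}$. Since $|V|\le dM$,
\[
\sxc(K_I)+1\ge\frac{2^{d^2M}}{|V|}\ge\frac{2^{d|V|}}{|V|}\ge2^{|V|}+1.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We close by checking that the exponent in part b) has the right order.

\begin{obs}\label{obs:tight}
If $P$ has $k$ vertices, then every rule $R$ of length $N$ satisfies
\[\xc(P[R])\le\min\{k^N,\ N\,k^{\xc(R)+1}\}.\]
\end{obs}
\begin{proof}
The first bound counts the vertices of $P[R]$. For the second, some $\dim R\le\xc(R)$ coordinates determine the points of $R$, and each coordinate takes at most $k$ values on $\vertex(R)$. So $R$ has at most $k^{\xc(R)}$ vertices. Introduce a nonnegative variable $w_{\alpha,i,v}$ for each $\alpha\in\vertex(R)$, each $i\le N$ and each $v\in\vertex(P)$ with $p(v)=\alpha_i$. Require that $\sum_vw_{\alpha,i,v}$ does not depend on $i$, and that these common values add up to $1$ over all $\alpha$. The points $(\sum_{\alpha,v}w_{\alpha,i,v}\,v)_{i\le N}$ then form $P[R]$.
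\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ba} E. Balas, Disjunctive programming: properties of the convex hull of feasible points, {\it Discrete Applied Mathematics} 89 (1998) 3--44.

\bibitem{BDP} J. Bri\"et, D. Dadush and S. Pokutta, On the existence of 0/1 polytopes with high semidefinite extension complexity, {\it Mathematical Programming} 153 (2015) 179--199.

\bibitem{CP} M. Conforti and K. Pashkovich, The projected faces property and polyhedral relations, arXiv:1305.3782 (2013).

\bibitem{DD} Y. Dikstein and I. Dinur, Coboundary and cosystolic expansion without dependence on dimension or degree, arXiv:2304.01608.

\bibitem{DD2} Y. Dikstein and I. Dinur, Swap cosystolic expansion, arXiv:2312.15325.

\bibitem{DELLM} I. Dinur, S. Evra, R. Livne, A. Lubotzky and S. Mozes, Locally testable codes with constant rate, distance, and locality, {\it STOC} (2022).

\bibitem{DLZ} I. Dinur, S. Liu and R. Y. Zhang, New codes on high dimensional expanders, preprint (2023).

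\bibitem{FWK} J. Feldman, M. J. Wainwright and D. R. Karger, Using linear programming to decode binary linear codes, {\it IEEE Transactions on Information Theory} 51 (2005) 954--972.

\bibitem{FMPTW} S. Fiorini, S. Massar, S. Pokutta, H. R. Tiwary and R. de Wolf, Exponential lower bounds for polytopes in combinatorial optimization, {\it J. ACM} 62 (2015).

\bibitem{GJW} M. G\"o\"os, R. Jain and T. Watson, Extension complexity of independent set polytopes, {\it SIAM Journal on Computing} 47 (2018) 241--269.

\bibitem{GK} R. Gotlib and T. Kaufman, List agreement expansion from coboundary expansion, {\it ITCS} (2023).

\bibitem{GPT} J. Gouveia, P. A. Parrilo and R. R. Thomas, Lifts of convex sets and cone factorizations, {\it Mathematics of Operations Research} 38 (2013) 248--264.

\bibitem{Gr} D. Grigoriev, Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity, {\it Theoretical Computer Science} 259 (2001) 613--622.

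\bibitem{KKL} T. Kaufman, D. Kazhdan and A. Lubotzky, Ramanujan complexes and bounded degree topological expanders, {\it FOCS} (2014).

\bibitem{KO} T. Kaufman and I. Oppenheim, Construction of new local spectral high dimensional expanders, {\it STOC} (2018).

\bibitem{KOW} T. Kaufman, I. Oppenheim and S. Weinberger, Coboundary expansion of coset complexes, {\it STOC} (2025), arXiv:2411.02819.

\bibitem{KKT} P. Kolman, M. Kouteck\'y and H. R. Tiwary, Extension complexity, MSO logic, and treewidth, arXiv:1507.04907.

\bibitem{KT} P. Kolman and H. R. Tiwary, Bond polytope under vertex- and edge-sums, arXiv:2601.11119 (2026).

\bibitem{KL} P. K. Kothari and A. D. Lin, Exponential lower bounds on semidefinite programming relaxations for CSPs, arXiv:2612.02300 (2026).

\bibitem{LRS} J. R. Lee, P. Raghavendra and D. Steurer, Lower bounds on the size of semidefinite programming relaxations, {\it STOC} (2015).

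\bibitem{FM} F. Margot, {\it Composition de polytopes combinatoires: une approche par projection}, Thesis, \'Ecole polytechnique f\'ed\'erale de Lausanne (1994).

\bibitem{OS} R. O'Donnell and N. G. Singer, Low-soundness direct-product testers and PCPs from Kaufman--Oppenheim complexes, arXiv:2511.10514 (2025).

\bibitem{OAI} OpenAI, Exponential PSD rank of positively shifted matching matrices, preprint, github.com/openai/math (2026).

\bibitem{Sc} G. Schoenebeck, Linear level Lasserre lower bounds for certain $k$-CSPs, {\it FOCS} (2008).

\bibitem{Ti} H. R. Tiwary, Extension complexity of formal languages, arXiv:1603.07786.

\bibitem{VK} P. O. Vontobel and R. Koetter, Graph-cover decoding and finite-length analysis of message-passing iterative decoding of LDPC codes, preprint (2005).

\end{thebibliography}
\end{document}
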